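\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{theo1}{Theorem 1}
\newtheorem*{theo2}{Theorem 2}
\newtheorem*{theo3}{Theorem 3}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[theo]
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{On the lexicographic degree complexity of smooth varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degree complexity of a projective variety is the largest degree in the reduced lexicographic Gr\"obner basis of its ideal, in general coordinates. It has been computed for smooth curves (\cite{CS}, \cite{A}) and for the smooth surfaces of $\P^4$ that lie on a quadric \cite{AKS}. We compute it exactly for every smooth surface, and asymptotically in every dimension. For a smooth $n$-fold of codimension at least $2$, large degree $d$ and sectional genus $g$, it is equivalent to $2(\delta/2)^{2^{n-1}}$, where $\delta=\binom{d-1}{2}-g$. Thus every smooth variety of large degree nearly attains the largest value that its Hilbert polynomial allows.
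\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a homogeneous ideal of $S=\mathbb C[x_0,\ldots,x_r]$. Once a monomial order is fixed, the initial ideal of $I$ is the same for all general systems of coordinates. Bayer and Mumford \cite{BM} measure the complexity of $I$ by the largest degree of a minimal generator of this generic initial ideal. For the reverse lexicographic order this degree is the Castelnuovo--Mumford regularity \cite{BS}. If $I$ is the ideal $I_X$ of a smooth variety of dimension $n$ and degree $d$, it is therefore at most $(n+1)(d-2)+2$ (\cite{BM}, Theorem 3.12).

To eliminate variables one after another, one uses instead the lexicographic order with $x_0>\cdots>x_r$. We write $\gin(I)$ for the generic initial ideal in this order and $M(I)$ for the largest degree of its minimal generators. We call $M(X)=M(I_X)$ the \textit{degree complexity} of $X$.

Green \cite{Gr} related $\gin(I_X)$ to the multiple loci of the projections of $X$, and this raised the problem of computing $M(X)$ from the geometry of $X$. Conca and Sidman \cite{CS} solved it for complete intersection curves in $\P^3$. Ahn \cite{A} then showed that a smooth nondegenerate curve of degree $d$ and genus $g$ in $\P^r$, $r\geq3$, has degree complexity $\max\{d,\delta+1\}$, where
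$$\delta=\binom{d-1}{2}-g.$$
Ahn, Kwak and Song treated curves with planar singularities \cite{AKS2} and smooth surfaces of $\P^4$ contained in a quadric \cite{AKS}. These papers leave open the other surfaces and all higher dimensions.

There is a general upper bound. The Hilbert polynomial of an $n$-dimensional subscheme has a unique expression
\begin{equation}\label{gotz}
P(z)=\sum_{j=0}^{n}\left[\binom{z+n-j}{n-j+1}-\binom{z+n-j-G_j}{n-j+1}\right]
\end{equation}
with integers $0<G_0\leq\cdots\leq G_n$. The last one is the \textit{Gotzmann number} $G$. Every subscheme with Hilbert polynomial $P$ is $G$-regular \cite{Go}, and all the initial ideals of its saturated ideal are generated in degree at most $G$ \cite{B}. This bound is attained by the lex-segment ideal. That ideal, like the doubly exponential examples of Mayr and Meyer \cite{MM}, is in general far from being prime. We will see that smooth varieties nevertheless come just as close to the bound.

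\textbf{Conventions and notations.}
We work over $\mathbb C$. Throughout, $X\subset\P^r$ is smooth, irreducible and nondegenerate, of dimension $n\geq1$, codimension at least $2$, degree $d$ and sectional genus $g$. We define $\delta$ as above. Castelnuovo's genus bound gives
\begin{equation}\label{cast}
\lfloor (d-1)^2/4\rfloor\leq\delta\leq\binom{d-1}2 .
\end{equation}
The constants implied by $O(\cdot)$ depend only on $n$. We write $\pi_p$ for the projection from a point $p$, and $\mu(Y)$ for the largest multiplicity of a point of $Y$. A family of lines \textit{fills} a projective space if the union of its lines is dense.

Let $Y\subset\P^{m+2}$ be reduced of pure dimension $m\geq1$. For any two components of $Y$, possibly equal, consider the closure in the Grassmannian of the set of lines joining a point of the first to a different point of the second. Let $\Sigma(Y)$ be the union of those closures that fill $\P^{m+2}$. It has pure codimension $2$, or is empty. By Kleiman's transversality theorem \cite{K}, the lines of $\Sigma(Y)$ through a general point $p$ form a reduced subscheme $D(Y)\subset\P^{m+1}$, empty or of pure dimension $m-1$. We call it the \textit{double locus} of $Y$ and denote its degree by $h(Y)$. For a curve, $h$ is the number of apparent double points. In general, $h(Y)=h(C)$ for a general curve section $C$ of $Y$.

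\medskip

Since $D(Y)$ again has codimension $2$, the construction can be repeated. Our first result says that each repetition essentially squares the degree, whatever singularities appear on the way.

\begin{theo1}
Let $Y_0\subset\P^{n+2}$ be a general projection of $X$ and put $Y_j=D(Y_{j-1})$. If $d$ is large with respect to $n$, then for $1\leq j\leq n$ and $\varepsilon_j=d^{-4^{1-j}}$ we have
$$\deg Y_j=2(\delta/2)^{2^{j-1}}\bigl(1+O(\varepsilon_j)\bigr),\qquad \mu(Y_j)=O(\varepsilon_j\deg Y_j).$$
\end{theo1}

The finite set $Y_n$ forces a generator of high degree in $\gin(I_X)$, and this gives our main result.

\begin{theo2}
The degree complexity and the Gotzmann number of $X$ satisfy
$$M(X)=G\,\bigl(1+O(d^{-4^{1-n}})\bigr),\qquad G=2(\delta/2)^{2^{n-1}}\bigl(1+O(d^{-1})\bigr).$$
\end{theo2}

No generality is assumed on $X$, and the estimates are uniform in $r$. For example, a smooth rational normal scroll has regularity $2$, while its degree complexity is equivalent to $2(d/2)^{2^n}$. Smoothness cannot simply be dropped, because a cone has the same degree complexity as its base.

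For $n\geq3$ we obtain only this asymptotic formula. For surfaces the answer is exact.

\begin{theo3}
Let $n=2$. If $\delta\leq4$, then $M(X)=d$. If $\delta\geq5$, then
$$M(X)=2+\binom{\delta-1}{2}-(d-4)\delta+\binom{d-1}{3}-\chi(\O_X).$$
\end{theo3}

The passage from double loci to initial ideals follows \cite{Gr}, \cite{CS} and \cite{AKS}, and Theorem 3 extends the argument of \cite{AKS} to surfaces with apparent triple points and to any codimension. The main work lies in Theorem 1. We do not classify the singularities of the $Y_j$. We control only their multiplicities, by means of a lower bound for the number of apparent double points of an arbitrary reduced space curve.

\section{The iterated double loci of a smooth variety}

Let $Y\subset\P^r$ be reduced of pure dimension $m$, with $1\leq m\leq r-2$. For a line $\ell\not\subset Y$ put
$$(\ell\cdot Y)=\sum_{y\in\ell\cap Y}e(I_\ell\O_{Y,y}),$$
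where $e$ is the Samuel multiplicity. A general linear space of codimension $m$ containing $\ell$ meets $Y\setminus\ell$ in $\deg Y-(\ell\cdot Y)$ points. In particular $(\ell\cdot Y)$ is a constructible function of $\ell$. If $p\in\ell\setminus Y$, the projection formula shows that $(\ell\cdot Y)$ is the multiplicity of the cycle $\pi_{p*}Y$ at the image of $\ell$ (\cite{F}, \S4.3).

We first bound this number for the lines through a general point. The proof uses the classical count of the foci of a family of lines; compare \cite{R} for smooth $Y$.

\begin{prop}\label{foci}
Let $p$ be a general point of $\P^r$. Every line $\ell$ through $p$ meets $Y$ in at most $r-1$ distinct points, and $(\ell\cdot Y)\leq2(r-1)\mu(Y)$.
\end{prop}

\begin{proof}
By constructibility, it is enough to consider the general line of a family that fills $\P^r$ and is parametrized by a smooth irreducible variety $T$ of dimension $r-1$. Let $U\to T$ be the universal line and $\phi:U\to\P^r$ the evaluation map. After shrinking $T$, the set $\phi^{-1}(Y)$ is a disjoint union of prime divisors $E$, \'etale over $T$. Each $E$ is contracted by $\phi$, so it has coefficient $\rho_E\geq1$ in the ramification divisor of $\phi$. This divisor has degree $-2+(r+1)=r-1$ on a fiber. The first assertion follows.

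Fix $E$ and a point $u$ of $E$. Let $F$ be the equation of the cone over $Y$ whose vertex is a general linear space of dimension $r-m-2$. Then $F$ has multiplicity at most $\mu(Y)$ at $\phi(u)$, and the vertex misses the general line $\ell$ of the family. Let $y\in\ell\cap Y$ be a point coming from $E$. The span of $\ell$ and the vertex is defined by $m$ linear forms of $I_\ell$, so the projection formula gives
$$\ord_E\phi^*F=\ord_y(F|_\ell)\geq e(I_\ell\O_{Y,y}).$$
By the chain rule and Cramer's rule, every function $\Phi$ regular near $\phi(u)$ satisfies
$$\ord_E\phi^*(\partial_i\Phi)\geq\ord_E\phi^*\Phi-1-\rho_E.$$
Some derivative of $F$ of order at most $\mu(Y)$ is a unit at $\phi(u)$. Hence
$$\ord_E\phi^*F\leq(1+\rho_E)\mu(Y)\leq2\rho_E\,\mu(Y).$$
We conclude by summing over the points of $\ell\cap Y$.
\end{proof}

The next statement is the usual description of a general projection, for a curve that may be singular or reducible.

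\begin{prop}\label{nodes}
Let $C\subset\P^3$ be a reduced curve, $A\subset\P^3$ a finite set containing its singular points, and $p$ a general point. No line through $p$ is tangent to a branch of $C$. If a line through $p$ contains two points of $C\cup A$, then it contains only two, they lie in $C\setminus A$, and the tangents to $C$ at these points are skew.
\end{prop}

\begin{proof}
The tangent lines do not fill $\P^3$, nor do the lines joining a point of $A$ to another point of $C\cup A$. Proposition \ref{foci} excludes a third point. The tangents are skew by generic smoothness of the map that sends a pair of points of $C$, together with a point of the line they span, to this last point.
\end{proof}

Let $Y$ have codimension $2$, and apply this to its section by a general $\P^3$ through $p$. We find that at a general point of any component of $D(Y)$ the hypersurface $\pi_p(Y)$ has two smooth transverse branches. So $D(Y)$ lies on $\pi_p(Y)$ and on a general polar of it. In particular:
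\begin{equation}\label{ci}
\begin{gathered}
D(Y)\text{ lies on two hypersurfaces of degree at most }\deg Y\\
\text{without a common component.}
\end{gathered}
\end{equation}

A singular curve may have few apparent double points: a union of concurrent lines has none. The following proposition shows that $h$ is nearly maximal when the multiplicities are small and the plane sections are well spread. Its proof borrows the interpolation determinant of Bombieri and Pila \cite{BP}, which we evaluate on the conjugate points of a plane section.

\begin{prop}\label{det}
Let $C\subset\P^3$ be a reduced curve of degree $N$, and let $\mu\geq\max\{2,\mu(C)\}$. Let $e\geq1$ and $k=\binom{e+2}{2}$. Assume that no plane curve of degree $e$ contains more than $b$ points of a general plane section of $C$. Then
$$\binom N2\left(1-\frac4e-\frac{k(\mu+b)}{N}\right)\leq h(C)\leq\binom N2 .$$
\end{prop}

\begin{proof}
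Choose a general line $\ell$. It misses $C$. Each plane through $\ell$ meets $C$ with multiplicity at most $\mu$ at each point: at a singular point the plane contains no tangent to a branch, and at a smooth point the contact is at most $2$.

Projection from $\ell$ identifies $\P^3\setminus\ell$ with the total space of $\O_{\P^1}(1)^{\oplus2}$. Let $B\to\P^1$ be a smooth connected Galois cover over which the generic fiber of $C\to\P^1$ splits. Let $\gamma$ be its degree and $L$ the pull-back of $\O(1)$. The $N$ points of that fiber become sections
$$P_a=(u_a,v_a)\in H^0(B,L)^{\oplus2},\qquad 1\leq a\leq N.$$
For $w\in B$ and $j\geq1$, call $a$ and $a'$ \textit{equivalent at $(w,j)$} if $P_a-P_{a'}$ vanishes to order at least $j$ at $w$. By the choice of $\ell$, every equivalence class has at most $\mu$ elements. For a set $Q$ of two or three indices, let $\lambda(Q)$ be the number of pairs $(w,j)$ at which all the elements of $Q$ are equivalent.

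The line joining $P_a(w)$ and $P_{a'}(w)$ meets $\ell$ at the point $(u_a-u_{a'}:v_a-v_{a'})$. This defines a map $B\to\ell$ of degree $\gamma-\lambda(\{a,a'\})$, so that $\lambda(\{a,a'\})\leq\gamma$. Count the preimages of a general point $p\in\ell$ under all these maps. By Proposition \ref{nodes} each secant through $p$ is counted exactly $\gamma$ times, whence
$$\gamma\, h(C)=\sum_{|Q|=2}\bigl(\gamma-\lambda(Q)\bigr).$$
This proves the upper bound. It also shows that the mean of $\lambda$ over pairs is $\theta\gamma$, where $\theta=1-h(C)/\binom N2$.

For the lower bound we may assume $k\mu\leq N$. The values of $\lambda$ on the triples containing a given pair $Q$ add up to at most $(\mu-2)\lambda(Q)$. So the mean of $\lambda$ over triples is at most $\gamma(\mu-2)/(N-2)\leq\gamma\mu/N$.

For a set $T$ of $k$ indices put
$$\Delta_T=\det\bigl(u_a^{i}v_a^{i'}\bigr)_{a\in T,\ i+i'\leq e},\qquad
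E(T)=\sum_{Q\subset T,\,|Q|=2}\lambda(Q)-\sum_{Q\subset T,\,|Q|=3}\lambda(Q).$$
The determinant $\Delta_T$ is a section of a line bundle of degree at most $ek\gamma$. Suppose that $T$ falls into $c_{w,j}$ classes at $(w,j)$. Modulo $\m_w^j$ the matrix has at most $c_{w,j}$ distinct rows, so at least $k-c_{w,j}$ of its elementary divisors at $w$ have order at least $j$. Therefore
$$\ord_w\Delta_T\geq\sum_{j\geq1}(k-c_{w,j}).$$
A class of size $s$ contributes $s-1\geq\binom s2-\binom s3$ to $k-c_{w,j}$. It follows that $E(T)\leq ek\gamma$ whenever $\Delta_T\neq0$. In all cases $E(T)\leq\binom k2\gamma$.

Now draw the elements of $T$ at random, one at a time, and view them as points of a general plane section. Fewer than $k$ points always lie on some curve of degree $e$. The next point imposes a new condition unless it lies on that curve, which happens with probability at most $b/N$. So $\Delta_T=0$ with probability at most $kb/N$. Taking the mean of $E(T)/\gamma$, we obtain
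$$\binom k2\theta-\binom k3\frac\mu N\leq ek+\binom k2\frac{kb}N .$$
Since $ek/\binom k2=4/(e+3)$, the lower bound follows.
\end{proof}

\begin{theo}
Let $Y_0\subset\P^{n+2}$ be a general projection of $X$ and put $Y_j=D(Y_{j-1})$. If $d$ is large with respect to $n$, then for $1\leq j\leq n$ and $\varepsilon_j=d^{-4^{1-j}}$ we have
$$\deg Y_j=2(\delta/2)^{2^{j-1}}\bigl(1+O(\varepsilon_j)\bigr),\qquad \mu(Y_j)=O(\varepsilon_j\deg Y_j).$$
\end{theo}

\begin{proof}
We argue by induction on $j$. The smoothness of $X$ is used only in the first step.

\begin{lem}\label{first}
We have $\deg Y_1=\delta$ and $\mu(Y_1)=O(1)$.
\end{lem}

\begin{proof}
After an isomorphic projection we may assume $r\leq2n+1$. Let $\rho:\hat X\to X\times X$ be the blow-up of the diagonal, with exceptional divisor $E$. The secant and tangent lines of $X$ form a $\P^1$-bundle over $\hat X$, which is smooth of dimension $2n+1$ and maps to $\P^r$.

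The preimage in this bundle of the center of $X\to Y_0$ has dimension at most $n-2$. So a general curve section of $Y_0$ is a smooth space curve of degree $d$ and genus $g$. It has $\delta$ apparent double points, and $\deg Y_1=\delta$.

Let $f:X\to\P^{n+1}$ be the next projection. It is a composition of at most $n$ birational projections from general points. By Proposition \ref{foci}, $\mu(f(X))\leq\kappa$, where $\kappa=(4n)^n$. For $q\in f(X)$ we have
$$\operatorname{length}f^{-1}(q)\leq\sum_{f(x)=q}e(\m_q\O_{X,x})=\mult_qf(X)\leq\kappa,$$
the first inequality holding because $X$ is Cohen--Macaulay.

Let $\Gamma$ be the preimage of the center of $f$ in the $\P^1$-bundle. By \cite{K} it is smooth of pure dimension $n-1$, with no component lying over $E$. It embeds in $\hat X$. Indeed, write $f=(f_1,\ldots,f_{n+1})$ in an affine chart of the target. Over this chart $\Gamma$ is the zero scheme of the $n+1$ sections $f_i(x)-f_i(x')$ of $\O_{\hat X}(-E)$.

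The image $\Gamma'=\rho(\Gamma)$ is smooth away from the diagonal. The scheme-theoretic fiber of $\Gamma$ over a point $(x,x)\in\Gamma'$ is the linear space $\P^s\subset\P^{n-1}$ of directions in $\ker df_x$. Let $\xi$ be its hyperplane class. Its normal bundle in $\hat X$ has Chern class $(1+\xi)^{n-1-s}(1-\xi)$, and the normal bundle of $\Gamma$ restricts on it to $\O(1)^{\oplus(n+1)}$. By the birational invariance of Segre classes (\cite{F}, \S\S4.2--4.3),
$$\mult_{(x,x)}\Gamma'=\int_{\P^s}\frac{(1+\xi)^{s+2}}{1-\xi}\leq2^{n+1}.$$

Finally, $\Gamma'$ maps finitely to $\P^{n+1}$ and its image contains $Y_1$. At most $\kappa^2$ points $z$ of $\Gamma'$ lie over a given point $q$. At each of them $\m_z^{2\kappa}\subset\m_q\O_{\Gamma',z}$, because the fibers of $f$ have length at most $\kappa$. Hence
$$\mult_qY_1\leq\sum_ze(\m_q\O_{\Gamma',z})\leq\kappa^2(2\kappa)^{n-1}2^{n+1}.\qedhere$$
\end{proof}

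The inductive step requires two facts about multiplicities.

\begin{lem}\label{slice}
Let $Z$ be a subscheme of pure dimension of a smooth variety. There is a finite partition of $Z$ into smooth locally closed strata with the following property. If a smooth subvariety $H$ is transverse at $z$ to the stratum containing $z$, then $\mult_z(Z\cap H)=\mult_zZ$.
\end{lem}

\begin{proof}
By generic flatness we can choose strata along which $Z$ is normally flat. The tangent cone of $Z$ at $z$ is then invariant, as a scheme, under translation by the tangent space to the stratum (\cite{H}, Chapter II). By transversality it is the product of a linear space with its intersection with $T_zH$. So the linear parts of the equations of $H$ form a regular sequence on the tangent cone, and the multiplicity is preserved.
\end{proof}

\begin{lem}\label{curve}
If $C\subset\P^3$ is a reduced curve and $\ell\not\subset C$ is a line, then
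$$\mult_\ell\Sigma(C)\leq\binom{(\ell\cdot C)}{2}.$$
\end{lem}

\begin{proof}
Let $H$ be a general plane through $\ell$, and $H^\vee$ the surface in the Grassmannian formed by the lines of $H$. Only finitely many of these lines join two distinct points of $C$. The remaining lines of $\Sigma(C)$ form a set of dimension at most $1$, and the surfaces $H^\vee$ of the pencil meet each other only at $\ell$. So $\Sigma(C)\cap H^\vee$ is finite.

Let a general plane $H'$ tend to $H$. Then $H'^\vee$ meets $\Sigma(C)$ transversely, at lines joining two points of $C\cap H'$, and at least $\mult_\ell\Sigma(C)$ of these lines tend to $\ell$. For such a line both points must tend to points of $\ell$. Exactly $(\ell\cdot C)$ points of $C\cap H'$ do so.
\end{proof}

\begin{lem}\label{step}
Let $Y\subset\P^{m+2}$ be reduced of pure dimension $m\geq1$ and degree $N$. Assume that it lies on two hypersurfaces of degree at most $R$ without a common component. For $e\geq1$ put
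$$\mu=2(m+1)\mu(Y),\qquad\eta=\frac4e+\binom{e+2}2\frac{\mu+eR}{N}.$$
Then
$$(1-\eta)\binom N2\leq h(Y)\leq\binom N2,\qquad\mu(D(Y))\leq\binom\mu2+\eta\binom N2 .$$
\end{lem}

\begin{proof}
Let $p$ be the general point that defines $D(Y)$, and let $\ell$ be \emph{any} line through $p$. Take a general $3$-plane $\Lambda$ containing $\ell$ and put $C=(Y\cap\Lambda)_{\rm red}$. By Bertini's theorem $C$ is a curve of degree $N$.

By Proposition \ref{foci} we have $(\ell\cdot C)=(\ell\cdot Y)\leq\mu$, which bounds the multiplicities of $C$ at the points of $\ell$. Away from $\ell$, the space $\Lambda$ is transverse to the strata of $Y$ given by Lemma \ref{slice}. So $\mu(C)\leq\mu$.

The intersection of the two hypersurfaces meets $\Lambda$ in a curve, hence meets a general plane of $\Lambda$ in a finite set. Apply B\'ezout's theorem to each component of a curve of degree $e$ in this plane: the curve contains at most $eR$ points of $C$. Proposition \ref{det} now gives
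\begin{equation}\label{hC}
(1-\eta)\binom N2\leq h(C)\leq\binom N2 .
\end{equation}
When $\ell$ is general we have $h(C)=h(Y)$, and the first assertion follows.

Now let $\ell$ be any point of $D(Y)$. The variety of lines through $p$ is transverse to the strata of $\Sigma(Y)$ by \cite{K}. Hence $\mult_\ell D(Y)=\mult_\ell\Sigma(Y)$.

Let $\mathbb G$ be the Grassmannian of lines of $\Lambda$, and $\alpha\subset\mathbb G$ the plane of lines through $p$. In $\P^{m+1}$, the plane $\alpha$ is a general plane through the point $\ell$, so $\Sigma(Y)\cap\alpha=D(Y)\cap\alpha$ is finite. Consequently $\Sigma(Y)$ meets $\mathbb G$ properly in a neighborhood of $\alpha$. The intersection there is an effective $2$-cycle $Z$, with $Z\cdot\alpha=h(Y)$.

The families of secants of $Y$ that do not fill $\P^{m+2}$ sweep out a closed set not containing $p$. Each component of $\Sigma(C)$ fills $\Lambda$, so it is contained in $\Sigma(Y)$ and is a component of $Z$. Thus $Z=\Sigma(C)+Z'$ with $Z'$ effective and $Z'\cdot\alpha=h(Y)-h(C)$. Multiplicities do not decrease under proper intersection with a smooth subvariety, so
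$$\mult_\ell\Sigma(Y)\leq\mult_\ell\Sigma(C)+\mult_\ell Z'\leq\binom\mu2+h(Y)-h(C),$$
by Lemma \ref{curve}. Together with \eqref{hC} and $h(Y)\leq\binom N2$, this proves the second assertion.
\end{proof}

We can now finish the proof of the theorem. Lemma \ref{first} is the case $j=1$. Assume the result up to some $j<n$, and put $N=\deg Y_j$ and $R=\deg Y_{j-1}$. By \eqref{ci}, Lemma \ref{step} applies to $Y_j$. By \eqref{cast} and the induction hypothesis, both $R/N$ and $\mu(Y_j)/N$ are $O(\varepsilon_j)$. Take $e=\lceil\varepsilon_j^{-1/4}\rceil$. Then $\eta=O(\varepsilon_j^{1/4})=O(\varepsilon_{j+1})$, and we get
$$\deg Y_{j+1}=\frac{N^2}2\bigl(1+O(\varepsilon_{j+1})\bigr),\qquad\mu(Y_{j+1})=O(\varepsilon_{j+1}N^2).$$
This is the result for $j+1$.
\end{proof}

\section{The degree complexity of varieties of large degree}

We recall Green's partial elimination ideals. Let $I\subset S$ be a nonzero homogeneous ideal in general coordinates, and $V$ the scheme it defines. Put $p=(1:0:\cdots:0)$ and $\bar S=\mathbb C[x_1,\ldots,x_r]$. The ideal $K_i(I)\subset\bar S$ is the annihilator of $x_0^i$ in
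$$S/(I+\bar S+\bar Sx_0+\cdots+\bar Sx_0^{i-1}).$$
In particular $K_0(I)=I\cap\bar S$. The modules $(\bar S/K_i(I))(-i)$ are the successive quotients of a finite filtration of the $\bar S$-module $S/I$, whose sheaf is $\pi_{p*}\O_V$. By Nakayama's lemma, $K_i(I)$ vanishes exactly at the points whose fiber in $V$ has length greater than $i$. By \cite{Gr}, \S6 and \cite{CS}, \S3,
\begin{equation}\label{dec}
\gin(I)=\bigoplus_{i\geq0}x_0^i\,\gin(K_i(I)).
\end{equation}
Let $u\neq1$ be a minimal generator of $\gin(K_i(I))$. Then $x_0^iu$ is a minimal generator of $\gin(I)$. Otherwise $x_0^{i-1}u$ would lie in $\gin(I)$, and since this ideal is strongly stable, so would $x_0^iu/x_j$ for any variable $x_j$ dividing $u$. Hence, as observed in \cite{AKS},
\begin{equation}\label{ineq}
M(I)\geq i+M(K_i(I))\qquad\text{whenever }K_i(I)\neq0,\bar S.
\end{equation}
If $r=2$ and $V$ is finite, then $K_0(I)$ is a nonzero ideal of binary forms, which vanish at the distinct images of the points of $V$. So
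\begin{equation}\label{pts}
M(I)\geq\#V_{\rm red}\qquad\text{for $V\subset\P^2$ finite.}
\end{equation}

\begin{theo}
The degree complexity and the Gotzmann number of $X$ satisfy
$$M(X)=G\,\bigl(1+O(d^{-4^{1-n}})\bigr),\qquad G=2(\delta/2)^{2^{n-1}}\bigl(1+O(d^{-1})\bigr).$$
\end{theo}

\begin{proof}
We show that $\deg Y_n\leq M(X)\leq G$, and then estimate $G$. The iterated partial elimination ideals have components other than the $Y_j$, which need not be reduced. To disregard them, we say that an ideal $I$ \textit{carries} a nonempty reduced subscheme $Y$ of pure codimension $2$ if $I$ and $I_Y$ agree at every generic point of $Y$.

\begin{lem}\label{carry}
Assume that $I$ carries $Y$. If $\dim Y=0$, then $M(I)\geq\deg Y$. If $\dim Y\geq1$ and $D(Y)\neq\emptyset$, then some ideal $I'$ carrying $D(Y)$ satisfies $M(I)>M(I')$.
\end{lem}

\begin{proof}
Write $I=FI_1$, where $F$ is the greatest common divisor of the elements of $I$. The form $F$ is a unit at the generic points of $Y$, and $M(I)=\deg F+M(I_1)$. So we may assume that $V$ has codimension $2$. The first assertion is then \eqref{pts}.

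For the second, take $I'=K_1(I)$. Cut with a general $3$-plane $\Lambda$ through $p$. Apply Proposition \ref{nodes} to the one-dimensional part of $(V\cap\Lambda)_{\rm red}$. Include in the finite set $A$ the isolated points of $V\cap\Lambda$, and the points of $Y\cap\Lambda$ at which $V$ differs from $Y$ or is not smooth and transverse to $\Lambda$.

We find that the fiber of $V$ over a general point $q$ of a component of $D(Y)$ consists of two reduced points. Near them $V$ is smooth, and it projects isomorphically onto two transverse hypersurface germs $\{a=0\}$ and $\{b=0\}$. Over the completed local ring $\hat\O$ of $q$, the module $\pi_{p*}\O_V$ is therefore $\hat\O/(a)\times\hat\O/(b)$. Its quotient by the image of $\hat\O$ is $\hat\O/(a,b)$. This quotient is generated by $x_0$, which separates the two points. So $I'\hat\O=(a,b)$, and $I'$ carries $D(Y)$. We conclude by \eqref{ineq}.
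\end{proof}

The ideal of $Y_0$ is obtained from $I_X$ by applying $K_0$ repeatedly, and it carries $Y_0$. For large $d$ the $Y_j$ are nonempty by Theorem 1. So \eqref{ineq} and Lemma \ref{carry} give $M(X)\geq\deg Y_n$.

The bound $M(X)\leq G$ is known \cite{B}. We prove it in a form that will serve again for surfaces. Let $M'(I)$ be the largest degree of a minimal generator of the saturation of $\gin(I)$.

\begin{lem}\label{sat}
We have $M(I)\leq\max\{M'(I),\reg I\}$. In particular $M(X)\leq G$.
\end{lem}

\begin{proof}
Let $s$ be this maximum and $J$ the saturation of $\gin(I)$. The ideal $J$ is strongly stable, hence $s$-regular \cite{BS}. The ideals $I$ and $J$ are both $s$-regular and have the same Hilbert polynomial. So $\gin(I)$ and $J$ coincide in degrees at least $s$, and $\gin(I)$ has no minimal generator of larger degree. For $I=I_X$, Gotzmann's regularity theorem applies to both $I$ and $J$ and gives $s\leq G$.
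\end{proof}

\begin{lem}\label{G}
We have $G=2(\delta/2)^{2^{n-1}}(1+O(d^{-1}))$.
\end{lem}

\begin{proof}
Let $P$ be the Hilbert polynomial of $X$. By the regularity bound recalled in the introduction, $P(z)=h^0(\O_X(z))$ for $z\geq(n+1)d$. Cutting by general hyperplanes gives $h^0(\O_X(z))\leq d\binom{z+n}n$. So the polynomial $P(dt)/d^{n+1}$ takes values $O(1)$ at $t=n+1,\ldots,2n+1$. By interpolation, the coefficient of $z^{n-j}$ in $P$ is $O(d^{j+1})$.

Taking $n-1$ successive differences in \eqref{gotz} gives the Hilbert polynomial of a curve section:
$$dz+1-g=G_0z-\binom{G_0}2+G_1.$$
Hence $G_0=d$ and $G_1=d+\delta$. For $j\geq2$, comparing the coefficients of $z^{n-j}$ in \eqref{gotz} gives
$$G_j=\frac12G_{j-1}^2+O\Bigl(d^{j+1}+G_{j-1}+\sum_{i\leq j-2}G_i^{\,j-i+1}\Bigr).$$
By induction and \eqref{cast}, $G_i$ has the order of $d^{2^i}$ for $i<j$. We have $j+1<2^j$, and $2^i(j-i+1)<2^j$ for $i\leq j-2$. Therefore $G_j=\frac12G_{j-1}^2(1+O(d^{-1}))$, and the lemma follows.
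\end{proof}

For large $d$, the inequalities $\deg Y_n\leq M(X)\leq G$, Theorem 1 and Lemma \ref{G} prove the theorem. For the remaining values of $d$ it is enough to know that $0\leq M(X)\leq G$.
\end{proof}

\section{The degree complexity of smooth surfaces}

Let now $n=2$. We use the classical description of the general projections of a smooth surface (\cite{Ma}, \cite{MP}).
\begin{itemize}
\item The general projection $X\to X'\subset\P^4$ is an isomorphism except over a finite number $a$ of points, at which two smooth sheets meet transversely. If $r=4$, then $X'=X$ and $a=0$.
\item The general projection $f:X\to W\subset\P^3$ has ordinary singularities. Its conductor defines a reduced curve $Y$ of degree $\delta$. The curve $Y$ is smooth except at the $t$ triple points of $W$, where it has three smooth branches with independent tangents. The other fibers of $f$ have length at most $2$.
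\item By Franchetta's theorem $Y$ is irreducible, unless $X$ is a Veronese surface in $\P^5$ or $\P^4$. In that case $Y$ consists of three concurrent lines.
\end{itemize}

\begin{theo}
Let $n=2$. If $\delta\leq4$, then $M(X)=d$. If $\delta\geq5$, then
$$M(X)=2+\binom{\delta-1}{2}-(d-4)\delta+\binom{d-1}{3}-\chi(\O_X).$$
\end{theo}

\begin{proof}
Put $\nu=\binom{\delta-1}2-p_a(Y)$. We first prove that
\begin{equation}\label{max}
M(X)=\max\{d,\ \delta+1,\ \nu+2\}.
\end{equation}

\begin{lem}\label{finite}
Suppose that $K_j(I)$ defines a finite scheme, possibly empty. Let $\lambda$ be the sum of the lengths of the schemes defined by the $K_i(I)$, $i\geq j$. Then
$$M'(I)\leq\max\bigl\{j+\lambda,\ \max_{i<j}\,(i+M'(K_i(I)))\bigr\}.$$
\end{lem}

\begin{proof}
A strongly stable ideal is saturated by setting $x_r=1$ in its generators. So \eqref{dec} remains true for the saturations. Only the indices up to the first one for which $K_i(I)$ defines the empty scheme contribute generators. Let $i\geq j$ be such an index, and $\lambda_i$ the corresponding length. Then $M'(K_i(I))\leq\lambda_i$ by Gotzmann's theorem. Since $\lambda_j,\ldots,\lambda_{i-1}$ are positive, we have $i+\lambda_i\leq j+\lambda$.
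\end{proof}

We follow the projections from $\P^r$ down to $\P^2$.

\begin{lem}\label{toP4}
We have $M(X)\geq M(X')$ and $M'(I_X)\leq\max\{M'(I_{X'}),\delta+1\}$.
\end{lem}

\begin{proof}
The first inequality follows from \eqref{ineq}. The Hilbert polynomials of $X$ and $X'$ differ by $a$. So at each projection from a point between $X$ and $X'$, Lemma \ref{finite} applies with $j=1$ and $\lambda\leq a$. It remains to see that $a\leq\delta$.

Let $\Gamma$ be the smooth curve of ordered pairs $(x,x')$ from the proof of Lemma \ref{first}. It has degree $2$ over $Y$, so the pull-back of $\O_Y(1)$ has degree $2\delta$. Let $\zeta$ be the coordinate of $\P^4$ eliminated by $X'\to W$. Then $\zeta(x)-\zeta(x')$ is a section of this pull-back. It vanishes identically on no component of $\Gamma$, and it vanishes at the $2a$ ordered pairs of distinct points identified in $X'$. Hence $2a\leq2\delta$.
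\end{proof}

\begin{lem}\label{toP3}
The ideal $K=K_1(I_{X'})$ defines the scheme $Y$. Moreover
$$M(X')\geq\max\{d,1+M(K)\},\qquad M'(I_{X'})\leq\max\{d,1+M'(K),t+2\}.$$
\end{lem}

\begin{proof}
The ideal $K_0(I_{X'})$ is generated by the equation of $W$, of degree $d$. The sheaf $f_*\O_X/\O_W$ is an $\O_Y$-module. It has no nonzero subsheaf of finite length, since $W$ is Cohen--Macaulay. The class of $\zeta$ in this sheaf is nonzero at every generic point of $Y$. So its annihilator is the ideal of $Y$, which proves the first assertion.

The line joining the center of projection to a double point of $X'$ meets $X'$ only there, in a scheme of length $2$. So the fibers of $X'\to W$ have length at most $2$, except over the triple points, where they consist of three reduced points.

Let $\hat\O$ be the completed local ring of $\P^3$ at a triple point, and $b_1,b_2,b_3$ the equations of the three sheets. The direct image of $\O_{X'}$ is $\prod\hat\O/(b_i)$. Since $\zeta$ takes three distinct values on the fiber, the quotient of this module by $\hat\O+\hat\O\zeta$ is $\hat\O/(b_1,b_2,b_3)$, of length $1$. We conclude by \eqref{ineq} and by Lemma \ref{finite} with $j=2$ and $\lambda=t$.
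\end{proof}

\begin{lem}\label{toP2}
We have $t\leq\nu$ and $M'(K)\leq\max\{\delta,\nu+1\}\leq M(K)$.
\end{lem}

\begin{proof}
Let $\pi:Y\to\bar Y\subset\P^2$ be a general projection. The ideal $K_0(K)$ defines $\bar Y$, which has degree $\delta$. The sheaf $\pi_*\O_Y/\O_{\bar Y}$ has length $p_a(\bar Y)-p_a(Y)=\nu$.

By Proposition \ref{nodes}, this sheaf is supported at $h(Y)$ nodes and $t$ ordinary triple points of $\bar Y$. It has length $1$ at each of them; at a triple point, the $\delta$-invariants of $\bar Y$ and $Y$ are $3$ and $2$. So $\nu=h(Y)+t$, and $K_1(K)$ vanishes at exactly $\nu$ points. The upper bound follows from Lemma \ref{finite}, and the lower bound from \eqref{ineq} and \eqref{pts}.
\end{proof}

By Lazarsfeld's theorem \cite{L}, $\reg I_X\leq d-r+3\leq d$. The last three lemmas and Lemma \ref{sat} therefore prove \eqref{max}.

Assume $\delta\leq4$. By \eqref{cast}, the pair $(d,\delta)$ is $(3,1)$, $(4,2)$, $(4,3)$ or $(5,4)$. As $Y$ is connected, $\nu\leq\binom{\delta-1}2$. In each case the maximum in \eqref{max} is $d$.

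Assume $\delta\geq5$. Then \eqref{cast} gives $d\leq\delta+1$. The curve $Y$ is irreducible. It is not a plane curve, for its plane would cut $W$ in a divisor containing $2Y$, and $2\delta>d$. Castelnuovo's bound for the arithmetic genus of $Y$ gives $\nu\geq\lfloor(\delta-1)^2/4\rfloor\geq\delta-1$. Hence $M(X)=\nu+2$.

It remains to compute $p_a(Y)$. Duality for the finite map $f$ gives an exact sequence
$$0\to f_*\omega_X\to\O_W(d-4)\to\O_Y(d-4)\to0 .$$
We have $\chi(\omega_X)=\chi(\O_X)$ and $\chi(\O_W(d-4))=1+\binom{d-1}3$. Therefore
$$p_a(Y)=(d-4)\delta-\binom{d-1}3+\chi(\O_X),$$
which gives the stated formula.
\end{proof}

For a smooth complete intersection of type $(2,3)$ in $\P^4$ we have $(d,\delta,\chi)=(6,6,2)$, and we recover the value $M(X)=8$ of \cite{AKS}. For type $(3,3)$, which lies on no quadric, we have $(d,\delta,\chi)=(9,18,6)$ and $M(X)=98$, although the regularity is $5$.

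\end{document}
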